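\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proofof}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}

\title{Exact Large Aspect-Ratio Behavior of Domain Wall Entropy for the
2D $\pm J$ Ising Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine rigorously how the ground state domain wall entropy $S_{dw}$
of the $\pm J$ Ising spin glass behaves on an $L\times M$ torus as
$M\to\infty$, for every width $L\ge3$ and every concentration $0<p<1$ of
negative bonds. For even $L$, the $s$th moment of $|S_{dw}|$ for
zero-energy walls is asymptotic to $2^se^{-\tau(s)M}$, with $\tau$ analytic
and strictly concave. This proves the multifractality which Fisch inferred
from numerical data. Moreover $\tau(0)>0$, and $S_{dw}$ is exactly zero with
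probability tending to one. For odd $L$, the power-law growth fitted to the
same data cannot persist: $S_{dw}/\ln M$ converges to $\max(1,1/\mu)$, where
$\mu$ is a tail exponent whose existence we prove. The same exponent fixes
the power of $M$ which gives the width of the distribution.
\end{abstract}

\maketitle

\section{Introduction}

The ground states of the two-dimensional (2D) $\pm J$ Ising spin glass are
so degenerate that a change of boundary conditions often costs no energy at
all. The response is then measured by the domain wall entropy, $S_{dw}$.
For $L\times L$ lattices it has been computed on increasingly large
samples.\cite{SK93,AP07,THM11} Thomas, Huse and Middleton\cite{THM11} found
that it grows as $L^{0.50\pm0.01}$, and argued that this growth stabilizes
long-range order at zero temperature. In this work we treat long lattices,
for which we will see that the asymptotic behavior can be derived exactly.

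The model\cite{EA75} has Ising spins $\sigma_i=\pm1$ on an $L\times M$
square lattice wrapped on a torus, with energy
\begin{equation}
 H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j .
\end{equation}
The nearest-neighbor bonds are independent, and
\begin{equation}
 \Pr(J_{ij}=-1)=p,\qquad \Pr(J_{ij}=1)=1-p,\qquad 0<p<1 .
\end{equation}
Square brackets will denote the average over the bonds. We consider domain
walls which encircle the short, $L$ direction, and write $E_{dw}$ for their
energy.

Fisch\cite{Fis07} studied these walls numerically for $p=1/2$, and collapsed
his data using the variable $M/L^{1.22}$. For even $L$ and $E_{dw}=0$ he
found that $[|S_{dw}|]$ decays exponentially. The decay rate of
$[|S_{dw}|^{1/q}]^q$ increased with $q$, which suggested multifractality.
For odd $L$ and $E_{dw}=2$ he fitted the mean of $S_{dw}$ to a power of $M$
close to $0.30$, and its standard deviation to a power close to $-0.30$.

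We know of no earlier proof or disproof of these forms. We settle them here
for each fixed $L$. Theorem~\ref{even} proves the exponential decay and the
multifractality, and gives the amplitudes and the limiting distribution.
Theorem~\ref{odd} shows that for odd $L$ the mean grows logarithmically, and
finds the law for the width. We do not determine how the rates depend on
$L$, so the value $1.22$ is neither confirmed nor excluded.

Exact work on $\pm J$ strips goes back to Derrida, Vannimenus and
Pomeau,\cite{DVP78} and was extended to the ground state energies of several
small widths by Kadowaki, Nonomura and Nishimori.\cite{KNN96} Hartmann
{\it et al.}\cite{HBCMY02} explained the exponential decay of
$\Pr(E_{dw}\ne0)$ by treating a strip as a series of independent subsystems.
Our cells, defined below, make that picture exact. It has long been known
that different moments of a correlation function in a random chain decay at
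different rates,\cite{DH81} and such a spectrum was recently measured in long
3D spin-glass prisms.\cite{Ber26} Our renewal argument is of the type
introduced by Kesten for self-avoiding walks.\cite{Kes63}

\section{Exact results for ground state entropy}

We regard the lattice as $M$ {\it rings} of $L\ge3$ spins, with successive
rings joined by a {\it layer} of $L$ bonds. The boundary condition around the
rings may be periodic or antiperiodic, and is held fixed. The labels P and A
refer to the long direction, with A obtained from P by reversing one layer.

We take $E_{dw}\ge0$. We define $S_{dw}$ as the ground state entropy of the
boundary condition with the higher energy, minus that of the other one; in a
tie the sign will not matter. Clearly $|S_{dw}|\le LM\ln2$. Below, $C$ and
$\delta$ are positive constants which may change from line to line. They may
depend on $L$, $p$ and any exponent under discussion, but not on $M$.

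The {\it cost} of a configuration is its number of unsatisfied bonds, which
is half of its energy up to a constant. Let $Z_P$ and $Z_A$ be the sums of
$x^{\rm cost}$ over configurations, and put $Z^\pm=Z_P\pm Z_A$. We define
$E$, $N>0$, $N'$, $r$ and $W$ by
\begin{equation}
 Z^+=x^E(N+N'x+\cdots),\qquad Z^-=x^E(rN+\cdots),\qquad W=N'/N .
 \label{lead}
\end{equation}
Then $|r|\le1$, and
\begin{equation}
 E_{dw}=0\iff|r|<1,\qquad\text{in which case}\quad
 |S_{dw}|=2\,{\rm artanh}\,|r| .
 \label{Seven}
\end{equation}
Flipping a spin changes the cost by an even number, while reversing a layer
changes it by $L$ modulo 2. For odd $L$, therefore, $N$ and $N'$ count
configurations of opposite boundary conditions, and
\begin{equation}
 E_{dw}=2\iff W>0,\qquad\text{in which case}\quad S_{dw}=\ln W .
 \label{Sodd}
\end{equation}

A {\it chain} $u$ consists of the bonds of $n\ge1$ successive layers and of
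the $n-1$ rings between them. Freeze the spins at its two ends to patterns
$a,c\in\{\pm1\}^L$, and let $Z_u(a,c)$ be the sum of $x^{\rm cost}$ over the
interior spins. Put $Z_u^\pm(a,c)=Z_u(a,c)\pm Z_u(a,-c)$, and define
$E,N,N',r,W$ for the chain by Eqn.~(\ref{lead}).

Suppose that $u$ consists of chains $u_1$ and $u_2$ separated by a ring,
whose cost in the pattern $b$ is $V(b)$. Spin-reversal symmetry gives
\begin{equation}
 Z_u^\pm(a,c)=\sum_b Z^\pm_{u_1}(a,b)\,x^{V(b)}\,Z^\pm_{u_2}(b,c),
 \label{comp}
\end{equation}
where $b$ runs over one pattern from each pair $\{b,-b\}$. Similarly, cutting
the torus at a ring gives $Z^\pm=2\sum_bx^{V(b)}Z_u^\pm(b,b)$.

We now describe an arrangement of bonds which acts as a frozen ring. Put
$m=\lfloor L/2\rfloor+1$. Take $m$ successive rings and the $m-1$ layers
between them, with all bonds positive, and reverse the three of these bonds
which touch the first spin of the last ring. We call the result a
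{\it block}. It is a gauge transform of a ferromagnet. Its last ring differs
from all of its other rings, so two blocks can never share a ring. Let $\pi>0$
be the probability of a block at a given position. Let $\one$ be the all-up
pattern, and let $\omega$ be $\one$ with its first spin reversed.

\begin{lemma}\label{block}
If $u$ consists of chains $u_1$ and $u_2$ separated by a block, then
\begin{equation}
 Z_u^\pm(a,c)=Z_{u_1}^\pm(a,\one)\,Z_{u_2}^\pm(\omega,c)+O(x^{E+2}),
\end{equation}
where $E$ is the lowest power in $Z_u^+(a,c)$. In the same way, a block in
the torus can be replaced by frozen ends $\one$ and $\omega$ without changing
$r$ or $W$.
\end{lemma}

\proofof{Proof}
Undo the gauge transformation, and use Eqn.~(\ref{comp}) at every ring. A
layer with $d$ unsatisfied bonds gives a factor $x^d\pm x^{L-d}$, of lowest
power $\min(d,L-d)$. For a positive layer this power is the Hamming distance
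between the adjacent patterns modulo reversal, which is a metric. The two
layers adjoining the block have the same form, after their signs are absorbed
into the outside patterns.

Fix all patterns outside the block. If all rings in the block are uniform,
the block and its two adjoining layers contribute the lowest power $D_1+D_2$,
with $D_1,D_2\le\lfloor L/2\rfloor$. A nonuniform ring costs at least 2. If
some but not all of the rings are uniform, the triangle inequality therefore
gives a power of at least $D_1+D_2+2$. If none is uniform, the power is at
least $2m\ge D_1+D_2+2$.

Thus only uniform rings contribute at orders $E$ and $E+1$. Each inner layer
of the block then gives $1\pm x^L=1+O(x^2)$. Restoring the gauge turns the
last pattern into $\omega$. \hfill$\square$
\medskip

A {\it cell} is the chain between two successive blocks, with end patterns
$(\omega,\one)$. A cell with $n$ layers is assigned the length $\ell=n+m-1$,
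which is the distance between the starting points of the two blocks. We write
$w$ for its value of $W$.

Since blocks cannot overlap, the cells of an infinite strip are independent,
and each block-free chain $u$ occurs as a cell with probability $\pi\Pr(u)$.
We denote the average over this law by $\langle\cdot\rangle$. Disjoint groups
of $m$ rings are independent, so $\ell$ has an exponentially decaying tail.
Also $N,N'\le2^{L\ell}$. By Lemma~\ref{block}, a torus containing at least one
block satisfies
\begin{equation}
 r=\prod_{\text{cells }i}r_i,\qquad W=\sum_{\text{cells }i}w_i .
 \label{cells}
\end{equation}
The same holds for a chain with ends $(\omega,\one)$, cut at its blocks.

We will need three examples. In describing them we absorb $\omega$ into the
first layer, so that both ends are $\one$.

(A) An all-positive chain has one configuration of cost 0 and none of cost 1,
and reversing one end costs at least $L$. Thus $|r|=1$ and $W=0$. For $n=1$
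and $n=2$ this chain is a cell.

(B) A single layer with $\lfloor L/2\rfloor$ negative bonds has $r=0$ for even
$L$, and $w=1$ for odd $L$.

(C) Let $L$ be even and $n=2$. Let the negative bonds be those of the second
layer at sites $1,\dots,L/2$, together with the ring bond between sites 1 and
2. For either sign of the right end, $L/2$ spins feel no net field from the
layers and cost 1 each. The others prefer to point up, and the ring must
contain an unsatisfied bond. The minimum cost is $L/2+1$ in both cases. For
right end $\one$ the unsatisfied ring bond has $L/2+1$ possible positions,
and for $-\one$ it has one. Hence $r=L/(L+4)$.

\begin{lemma}\label{renew}
Let $\chi$ be $|r|^s$ with $s>0$, or the indicator of one of the events
$r\ne0$, $|r|=1$, $W=0$. The equation $\langle\chi e^{\tau\ell}\rangle=1$ has
a unique real root $\tau\ge0$. For some $\delta>0$ we have
$\langle\chi e^{(\tau+\delta)\ell}\rangle<\infty$, and on the torus
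\begin{equation}
 [\chi]=e^{-\tau M}\left(1+O(e^{-\delta M})\right).
 \label{trace}
\end{equation}
\end{lemma}

\proofof{Proof}
By Eqn.~(\ref{cells}), $\chi$ is a product over cells. We first bound it at a
ring where there is no block. Call $b$ optimal if it contributes to the lowest
power of $Z_u^+$ in Eqn.~(\ref{comp}). Then $r_u(a,c)$ is a convex combination
of the products $r_{u_1}(a,b)r_{u_2}(b,c)$ for optimal $b$. Moreover,
$W_u(a,c)=0$ forces $W_{u_1}(a,b)=W_{u_2}(b,c)=0$ for every optimal $b$. For
each choice of $\chi$ it follows that
\begin{equation}
 \chi_u(a,c)\le\sum_b\chi_{u_1}(a,b)\,\chi_{u_2}(b,c).
 \label{sub}
\end{equation}
On the torus we have likewise $\chi\le\sum_b\chi_u(b,b)$.

Let $y_n$ be the average of $\chi_u(\omega,\one)$ over chains with $n$ layers,
and let $\bar y_n$ be the contribution of block-free chains to this average.
Changing the end patterns is equivalent to reversing some bonds in the two
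outer layers. This changes probabilities by a bounded factor, and it neither
creates nor destroys a block. Hence Eqn.~(\ref{sub}) gives
\begin{equation}
 y_{n+n'}\le C_0\,y_ny_{n'},\qquad \bar y_{n+n'}\le C_0\,\bar y_n\bar y_{n'},
 \label{submult}
\end{equation}
with $C_0$ independent of $\chi$. By example (A), $y_n\ge e^{-Cn}$. Fekete's
lemma now shows that $\tau=-\lim n^{-1}\ln y_n$ exists, is finite and
nonnegative, and satisfies
\begin{equation}
 C_0\,y_n\ge e^{-\tau n}\qquad\text{for all }n .
 \label{fekete}
\end{equation}

Put $F(z)=\langle\chi z^\ell\rangle=\pi\sum_n\bar y_nz^{n+m-1}$. Cutting a
chain at its blocks gives
\begin{equation}
 \pi\sum_ny_nz^{n+m-1}=\sum_{k\ge1}F(z)^k .
\end{equation}
The left side converges for $0<z<e^\tau$, so $F(e^\tau)\le1$ by monotone
convergence. It diverges at $z=e^\tau$ by Eqn.~(\ref{fekete}), so
$F(e^\tau)=1$.

In particular $\bar y_ne^{\tau n}\to0$, and so
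$C_0\bar y_{n_0}e^{\tau n_0}<1$ for some $n_0$. Iterating
Eqn.~(\ref{submult}) gives $\bar y_n\le Ce^{-(\tau+2\delta)n}$ for some
$\delta>0$. Thus $F$ is analytic beyond the circle $|z|=e^\tau$. By example
(A), the coefficients of $z^m$ and $z^{m+1}$ in $F$ are positive. Therefore
$z=e^\tau$ is the only zero of $1-F$ in a slightly larger disk, and it is
simple.

Block-free samples of the torus contribute at most $C\bar y_M$ to $[\chi]$,
which is negligible. Any other sample is a cyclic sequence of periods, each
made of a block and the following cell. A marked ring has $\ell$ possible
positions in its period. These samples therefore contribute the coefficient
of $z^M$ in $zF'(z)/(1-F(z))$. The singular part of this function at $e^\tau$
is $1/(1-ze^{-\tau})$, which proves Eqn.~(\ref{trace}). \hfill$\square$

\section{$S_{dw}$ for even $L$}

\begin{theorem}\label{even}
Let $L\ge4$ be even. There is a function $\tau(s)$, analytic on $[0,\infty)$,
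with $\tau(0)>0$, $\tau'>0$, $\tau''<0$ and a finite limit $\kappa$ at
$s=\infty$, for which the following hold as $M\to\infty$.

(a) For every $s>0$,
\begin{equation}
 \big[\,|S_{dw}|^s\,\big|\,E_{dw}=0\,\big]
 =2^se^{-\tau(s)M}\left(1+O(e^{-\delta M})\right).
 \label{moments}
\end{equation}

(b) $\Pr(E_{dw}\ne0)\sim e^{-\kappa M}$ and
$\Pr(S_{dw}\ne0\,|\,E_{dw}=0)\sim e^{-\tau(0)M}$, where $\sim$ means that the
ratio tends to 1.

(c) Given $E_{dw}=0$ and $S_{dw}\ne0$, the variable
$(\ln|S_{dw}|+\tau'(0)M)/\sqrt M$ converges in law to a centered Gaussian of
variance $|\tau''(0)|$.

(d) For $s>0$ and $\alpha=\tau'(s)$,
\begin{equation}
 \Pr\big(|S_{dw}|\ge e^{-\alpha M}\,\big|\,E_{dw}=0\big)
 =e^{-(\tau(s)-s\alpha)M+o(M)} .
\end{equation}

(e) If $p=1/2$, then $\kappa\le\ln2$ for every $L$.
\end{theorem}

For Fisch's fractional moments, Eqn.~(\ref{moments}) gives
\begin{equation}
 \big[\,|S_{dw}|^{1/q}\,\big|\,E_{dw}=0\,\big]^q\sim2\,e^{-q\tau(1/q)M}.
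\end{equation}
The derivative of the rate $q\tau(1/q)$ is $\tau(s)-s\tau'(s)$ at $s=1/q$. By
concavity this is at least $\tau(0)$. The rate is thus strictly increasing in
$q$, as the data suggested, and it is unbounded. The amplitude is 2 for every
$L$, $p$ and $q$. This agrees with the observation\cite{Fis07} that no
$L$-dependent factor is needed on the vertical axis of the scaling plot.

Part (b) is stronger than exponential decay. In almost all sufficiently long
samples, P and A have exactly the same number of ground states. The moments
come from exponentially rare samples, whose frequencies are given by the
spectrum in part (d).

\proofof{Proof}
Let $\tau(s)$, $\tau(0)$ and $\kappa$ be the rates given by Lemma~\ref{renew}
for $|r|^s$, for $r\ne0$ and for $|r|=1$, respectively. Then $t=\tau(s)$
solves
\begin{equation}
 G(s,t)\equiv\langle|r|^se^{t\ell};\ r\ne0\rangle=1 .
\end{equation}
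Example (B) gives $G(0,0)<1$, so $\tau(0)>0$.

A nonzero $r$ obeys $2^{-L\ell}\le1/N\le|r|\le1$. Together with the margin
$\delta$ in Lemma~\ref{renew}, this makes $G$ analytic in a complex
neighborhood of $(s,\tau(s))$ for each $s\ge0$. Since $\partial_tG>0$, the
implicit function theorem shows that $\tau$ is analytic. Let
$\langle\cdot\rangle_s$ be the average over cells with $r\ne0$, weighted by
$|r|^se^{\tau(s)\ell}$. Differentiating $G=1$ gives
\begin{equation}
 \tau'=\frac{\langle-\ln|r|\rangle_s}{\langle\ell\rangle_s},\qquad
 \tau''=-\frac{\langle(\ln|r|+\tau'\ell)^2\rangle_s}{\langle\ell\rangle_s}.
\end{equation}
Example (C) shows that $\tau'>0$. Example (A), for which
$\ln|r|+\tau'\ell>0$, then shows that $\tau''<0$.

Clearly $\tau(s)\le\kappa$. As $s\to\infty$, $|r|^s$ tends to the indicator of
$|r|=1$. Taking first $s\to\infty$ and then $n\to\infty$ in
Eqn.~(\ref{fekete}) gives $\lim\tau(s)\ge\kappa$. Thus $\tau(s)$ increases
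strictly to $\kappa$. Part (b) now follows from Eqns.~(\ref{Seven}) and
(\ref{trace}).

For $|r|<1$ we have
\begin{equation}
 0\le|S_{dw}|^s-(2|r|)^s\le CM^s|r|^{s+2}.
\end{equation}
This follows from the Taylor series of artanh if $|r|\le1/2$, and from
$|S_{dw}|\le LM\ln2$ otherwise. Also $\Pr(|r|=1)\le[|r|^{s+2}]$. Since
$\tau(s+2)>\tau(s)$, Eqn.~(\ref{trace}) proves part (a).

For part (c), take $s$ small and purely imaginary. By Rouch\'e's theorem,
$1-G(s,\ln z)$ still has a single zero, $e^{\tau(s)}$, in a fixed disk of
radius greater than $e^{\tau(0)}$. The contribution of block-free samples is
bounded in modulus by its value at $s=0$. The last step in the proof of
Lemma~\ref{renew} then gives $[|r|^s;r\ne0]\sim e^{-\tau(s)M}$, uniformly in
such $s$. Put $s=i\theta/\sqrt M$. The characteristic function of
$(\ln|r|+\tau'(0)M)/\sqrt M$, given $r\ne0$, tends to
$e^{\tau''(0)\theta^2/2}$. Under the same conditioning
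$\ln|S_{dw}|-\ln|r|\to\ln2$ in probability, and the event $|r|=1$ is
negligible. This proves part (c).

The upper bound in part (d) is Markov's inequality applied to part (a). For
the lower bound, take $s'>s$ and reweight the samples with $E_{dw}=0$ by
$|S_{dw}|^{s'}$. Using part (a) at exponents just above and below $s'$, we see
that $M^{-1}\ln|S_{dw}|$ tends to $-\tau'(s')>-\alpha$ in probability under
the new law. Removing the weight bounds the required probability below by
$e^{-(\tau(s')-s'\tau'(s'))M+o(M)}$. Now let $s'$ decrease to $s$.

For part (e), fix a row of $M$ bonds encircling the long direction. Consider
the configurations of lowest cost, with P and A taken together. Choose one
with as many unsatisfied bonds in the row as possible, and reverse those
bonds. The new minimizers are precisely the old minimizers in which all of
those bonds were unsatisfied. By maximality, they now satisfy every bond of
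the row. This is possible for only one of P and A, so the new sample has
$|r|=1$. The map between samples is at most $2^M$-to-one. Hence
$\Pr(E_{dw}\ne0)\ge2^{-M}$ when $p=1/2$. \hfill$\square$

\section{$S_{dw}$ for odd $L$}

For odd $L$, Eqns.~(\ref{Sodd}) and (\ref{cells}) express $e^{S_{dw}}$ as a
sum over cells. The terms need not be bounded, because a wall which extends
far along the strip can gain an entropy proportional to its extent. The
result is controlled by the tail of $w$.

\begin{lemma}\label{tail}
For odd $L\ge3$ the limit
\begin{equation}
 \mu=-\lim_{t\to\infty}\frac{\ln\Pr(w>t)}{\ln t}
\end{equation}
exists in $(0,\infty]$. It is finite for $L\ge7$.
\end{lemma}

\begin{theorem}\label{odd}
Let $L\ge3$ be odd, and let $M\to\infty$. Then
$\Pr(E_{dw}\ne2)\sim e^{-\kappa M}$ for some $\kappa>0$, and
\begin{equation}
 \frac{S_{dw}}{\ln M}\to\gamma\equiv\max(1,1/\mu)
 \label{loglaw}
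\end{equation}
in probability and in all moments. If $\mu>1$, then $S_{dw}-\ln M$ converges
in mean square to $\ln(\pi\langle w\rangle)$. The standard deviation of
$S_{dw}$ is $M^{-\zeta+o(1)}$, where
\begin{equation}
 \zeta=\begin{cases}0,&\mu\le1,\\(\mu-1)/2,&1<\mu<2,\\1/2,&\mu\ge2.\end{cases}
 \label{width}
\end{equation}
The statements about $S_{dw}$ also hold conditionally on $E_{dw}=2$.
\end{theorem}

Thus no positive power of $M$ describes $[S_{dw}]$ at large aspect ratio, for
any $L$. The slope $0.30$ of Ref.~\onlinecite{Fis07} can only be an effective
exponent. A decaying width, on the other hand, is allowed. If the reported
slope $-0.30$ were asymptotic for some $L$, it would mean that $\mu=1.6$ and
$[S_{dw}]=\ln M+{\rm const}+o(1)$ for that $L$.

\proofof{Proof of Theorem~\ref{odd}}
The first statement is Lemma~\ref{renew} for the event $W=0$. Example (B)
shows that its rate is positive.

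Mark $\lfloor M/2m\rfloor$ disjoint windows of $2m$ rings. Call a window
{\it active} if it consists of two blocks. This does not depend on its middle
layer, which is then a cell. That cell has $w=1$ with a fixed probability
strictly between 0 and 1, and $w=0$ otherwise. Except with exponentially small
probability, at least $\delta M$ windows are active and have $w=1$. In that
case $W\ge\delta M$.

Put $\Delta=\lceil\ln^2M\rceil$. If a block starts at ring $j$ and is followed
by a cell with $\ell\le\Delta$, let $X_j$ be the value of $w$ for that cell.
Otherwise let $X_j=0$. Put $\tilde W=\sum_jX_j$. Outside an event whose
probability is smaller than every power of $1/M$,
\begin{equation}
 S_{dw}=\ln\tilde W,\qquad\tilde W\ge\delta M .
 \label{good}
\end{equation}
Since $|S_{dw}|\le LM\ln2$, the exceptional event can be neglected in all of
the moments below. For the same reason, conditioning on $E_{dw}=2$ has no
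effect.

Two variables $X_j$ are functions of disjoint sets of bonds if their positions
are more than $\Delta+m$ apart. The $X_j$ can therefore be split into
$O(\Delta)$ families of independent variables, one of which has $M^{1-o(1)}$
members. Also $\Pr(X_j>t)=\pi\Pr(w>t,\ \ell\le\Delta)$.

If $s\le1$ and $s<\mu$, then $[\tilde W^s]\le M[X_j^s]\le CM$. Hence
\begin{equation}
 \Pr(\ln\tilde W>s^{-1}\ln M+y)\le Ce^{-sy}.
 \label{upper}
\end{equation}
If $\mu<\infty$, then $\Pr(X_j>M^a)=M^{-a\mu+o(1)}$ for fixed $a>0$. Using the
large independent family, we get
\begin{equation}
 \Pr(\tilde W>M^a)\to1\quad(a<1/\mu),\qquad
 \Pr(\tilde W>M^a)\ge M^{1-a\mu-o(1)}\quad(a>1/\mu).
 \label{lower}
\end{equation}
Eqns.~(\ref{good})--(\ref{lower}) prove Eqn.~(\ref{loglaw}), with
Eqn.~(\ref{upper}) supplying uniform integrability. In particular, the
variance of $S_{dw}$ is always $O(\ln^2M)$.

Now suppose that $\mu>1$, and put $\rho=\pi\langle w\rangle$. By H\"older's
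inequality, $[\tilde W]$ differs from $\rho M$ by less than any power of
$1/M$. Take $1<s\le2$ with $s<\mu$. For independent centered variables, the
von Bahr--Esseen inequality\cite{vBE65} states that
$[|\sum Y_j|^s]\le2\sum[|Y_j|^s]$. Applying it to each family and adding the
norms gives $[|\tilde W-\rho M|^s]\le C\Delta^sM$. For $y\ge\delta/\rho$ we
have $\ln^2y\le C|y-1|^s$, and so
\begin{equation}
 \big[(S_{dw}-\ln\rho M)^2\big]\le M^{1-s+o(1)} .
\end{equation}
This proves the mean-square limit. Letting $s$ increase to $\min(\mu,2)$ gives
the upper bound on the width in Eqn.~(\ref{width}).

For the lower bound, first let $\mu<\infty$ and $\epsilon>0$. With probability
tending to one, $S_{dw}\le(\gamma+\epsilon)\ln M$. By Eqn.~(\ref{lower}),
$S_{dw}\ge(\gamma+2\epsilon)\ln M$ with probability at least
$M^{1-(\gamma+2\epsilon)\mu-o(1)}$. Since $\epsilon$ is arbitrary, the
variance is at least $M^{1-\gamma\mu-o(1)}$. This is the required bound for
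$\mu\le2$.

For $\mu>2$, resample the middle layers of the active windows. Given the other
bonds, the old and new values of $W$ are a constant plus independent binomial
variables. With probability bounded away from zero, they differ by at least
$\delta\sqrt M$, and both lie between $\delta M$ and $CM$. The variance of
$S_{dw}$ is therefore at least $\delta/M$. \hfill$\square$

\proofof{Proof of Lemma~\ref{tail}}
Let $\mu_-$ be the lower limit of $-\ln\Pr(w>t)/\ln t$. It is positive,
because $w\le2^{L\ell}$ and $\ell$ has an exponential tail. Let $W_n$ be
$W(\omega,\one)$ for a random chain with $n$ layers. Such a chain, placed
between two blocks, splits into at most $n$ cells. Hence
\begin{equation}
 \Pr(w>t,\ \ell=n+m-1)\le\Pr(W_n>t)\le\frac n\pi\Pr(w>t/n).
 \label{compare}
\end{equation}

We first show that $\mu_-<\infty$ for $L\ge7$, using the usual description by
strings on the dual lattice.\cite{Bie80} Define frustration with the frozen
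end rings counted as satisfied. The configurations counted by $Z^+$ then
correspond to the sets of dual edges which have odd degree exactly at the
frustrated plaquettes. Any even set of plaquettes can be the frustrated set.

Label plaquettes by (layer, position around the ring), with layers
$-1,\dots,6k-1$. Frustrate the plaquettes in the following list:
\begin{align*}
 &(6k-1,4),\ (6k-3,4),\ \dots,\ (-1,4),\quad(-1,6),\ \dots,\ (-1,L-1),\\
 &(6i,0),\ (6i+2,0),\ (6i+3,1),\ (6i+5,1)\qquad\text{for }i=0,\dots,k-1 .
\end{align*}
Choose the parity of $k$ so that the first line has an even number of entries.
Successive entries are at distance 2, all other pairs are farther apart, and
the last entry is at distance 3 from the first.

The cheapest pairing therefore joins entries 1 and 2, entries 3 and 4, and so
on. All of these pairs lie on straight lines, so $N=1$. The pairing shifted by
one place costs one more unit. It contains $2k$ diagonal pairs with two routes
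each, so $N'\ge4^k$. Hence $\Pr(W_{6k+1}\ge4^k)\ge e^{-Ck}$, and
Eqn.~(\ref{compare}) gives $\mu_-<\infty$.

It remains to prove that the limit exists when $\mu_-<\infty$. The plan is to
stretch a chain with large $W$ into much longer chains, multiplying both
$\ln W$ and the logarithm of the probability by about the same factor. We use
factorization forests, which Colcombet and Daviaud\cite{CD16} applied in a
similar way to compare min-plus automata.

\proofof{Step 1: matrices}
Regard a chain with $n$ layers as a word $u$ of $n$ independent letters, each
consisting of a ring and the following layer. The first ring is frozen to
$\omega$, so its bonds only multiply $Z^+$ by a power of $x$. After $j\ge1$
letters, let $E_j(b),N_j(b),N_j'(b)$ be the data of Eqn.~(\ref{lead}) for the
right end $b$.

Changing $b$ affects only the last layer. The profile $E_j(b)-\min E_j$ thus
lies between 0 and $L$, and there are finitely many profiles. By
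Eqn.~(\ref{comp}), the profile and the next letter determine the next profile.
They also determine a linear map from $(N_j,N_j')$ to $(N_{j+1},N_{j+1}')$,
with nonnegative integer coefficients.

Let $Q$ consist of an initial state and the triples (profile, $b$, 0 or 1). We
obtain a nonnegative integer matrix on $Q$ for each letter, such that
\begin{equation}
 N(u)=\xi A_u\eta,\qquad N'(u)=\xi A_u\eta' .
\end{equation}
Here $A_u$ is the product of the matrices along $u$, $\xi$ selects the initial
state, and $\eta,\eta'$ have entries 0 or 1. The row sums of $A_u$ are at most
$\Lambda^{|u|}$ for a constant $\Lambda\ge2$, where $|u|$ is the length of $u$.

\proofof{Step 2: factorization}
Let $\varphi$ be a homomorphism from nonempty words over a finite alphabet to
a finite semigroup. Simon's theorem\cite{Sim90} states that there is a
constant $h_0$ with the following property. Every word can be split
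recursively into letters by a tree of height at most $h_0$, in which every
node with more than two children has all of its children mapped to the same
idempotent.

We claim that for each $\epsilon'>0$ there is a $K$ such that every word $u$
has a factorization
\begin{equation}
 u=v_0g_1v_1\cdots g_kv_k,\qquad g_i=f_i\,\hat g_i\,f_i',\qquad k\le K .
 \label{fact}
\end{equation}
Here $\varphi(f_i)=\varphi(\hat g_i)=\varphi(f_i')$ is idempotent for each
$i$, the $v_i$ may be empty, and the $v_i,f_i,f_i'$ have total length at most
$\epsilon'|u|+K$.

To see this, put $\beta=\epsilon'/2h_0$. Call a child short if its length is
at most $\beta$ times that of its parent. If a node has fewer than three short
children, it has at most $2+1/\beta$ children, and we treat each of them
recursively. Otherwise, let $f$ and $f'$ be its first and last short children,
and let $\hat g$ be everything between them. At most $1/\beta$ children
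remain, and we treat these recursively. Any leaves reached go into the $v_i$.
At each level of the tree the factors $f,f'$ have total length at most
$2\beta|u|$. At most $(3+1/\beta)^{h_0}$ nodes are treated in all. This proves
the claim.

\proofof{Step 3: choice of a word}
Fix $0<\epsilon<1$. Choose $B$ so that $\Pr(\ell>Bh)\le e^{-(\mu_-+2)h}$ for
large $h$. By Eqn.~(\ref{compare}), there are arbitrarily large $h$, with
corresponding $n\le Bh$, such that
\begin{equation}
 \Pr(W_n>e^h)\ge e^{-(\mu_-+2\epsilon)h}.
 \label{seed}
\end{equation}
Put $\epsilon'=\epsilon/(4B\ln\Lambda)$. In what follows, $n^{O(1)}$ denotes a
factor whose exponent does not depend on $h$.

For each word $u$ with $W(u)>e^h$, expand $N'(u)$ as a sum over paths in $Q$.
Given a path, label each letter by the states before and after it. Let
$\varphi$ record the first state, the zero pattern of the matrix product, and
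the last state. Apply Step 2 to the labeled word. Since $f_i$, $\hat g_i$ and
$f_i'$ have the same image and are consecutive, the path starts and ends $g_i$
at one state $\nu_i$.

There are $n^{O(1)}$ choices for the cut points and the $\nu_i$. One choice
therefore carries a fraction $n^{-O(1)}$ of $N'(u)$. For this choice,
\begin{equation}
 \prod_iA_{g_i}(\nu_i,\nu_i)\ge N'(u)\,\Lambda^{-\epsilon'n}\,n^{-O(1)} ,
 \label{num}
\end{equation}
and the words $v_0,\dots,v_k$ connect $\xi,\nu_1,\dots,\nu_k,\eta'$ with
nonzero weight.

Next, sort these words $u$ by the positions of the $g_i$, the zero patterns of
the $A_{g_i}$, and the integer parts of the logarithms of their nonzero
entries. There are $n^{O(1)}$ types. Fix a word $u$ of the most probable type.
Let ${\cal G}_i$ be the set of all words which agree with its $g_i$ in length,
zero pattern and these integer parts. For large $h$, Eqn.~(\ref{seed}) gives
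\begin{equation}
 \prod_i\Pr({\cal G}_i)\ge e^{-(\mu_-+3\epsilon)h}.
 \label{prob}
\end{equation}

\proofof{Step 4: stretching}
For an integer $\lambda\ge|Q|$, put $U=v_0g_1^\lambda v_1\cdots g_k^\lambda
v_k$. The path which stays at $\nu_i$ shows that $N'(U)$ is at least the
$\lambda$th power of the left side of Eqn.~(\ref{num}).

To bound $N(U)$ from above, write $\nu\to\nu'$ if $A_{g_i}(\nu,\nu')>0$. This
relation is transitive, because the zero pattern is idempotent. The states
with $\nu\to\nu$ fall into classes under mutual accessibility. For a class
${\cal C}$, let $R_i({\cal C})\ge1$ be the largest entry of $A_{g_i}$ within
${\cal C}$.

Consider a nonzero term of $N(U)$, with the states specified at the ends of
all factors $v_i$ and $g_i$. Of its $\lambda$ steps through $g_i^\lambda$,
fewer than $|Q|$ fail to lie within a class. Among the classes in which it
does take a step, let ${\cal C}_i$ have the largest $R_i$. The term is at most
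$C_u\prod_iR_i({\cal C}_i)^\lambda$, where $C_u$ does not depend on $\lambda$.

Let $\nu_i^-$ and $\nu_i^+$ be the states of this term before and after
$g_i^\lambda$. By transitivity, $\nu_i^-\to\nu\to\nu_i^+$ for every
$\nu\in{\cal C}_i$. Recall that $f_i,\hat g_i,f_i'$ and $g_i$ have the same
zero pattern. If $\hat R_i$ is the largest entry of $A_{\hat g_i}$ within
${\cal C}_i$, it follows that
\begin{equation}
 A_{g_i}(\nu_i^-,\nu_i^+)\ge\hat R_i,\qquad
 R_i({\cal C}_i)\le|Q|\,\Lambda^{|f_i|+|f_i'|}\,\hat R_i .
\end{equation}
The first inequality holds because nonzero entries are at least 1. The second
holds because a path from ${\cal C}_i$ to ${\cal C}_i$ cannot leave the class
between the three factors.

The same states $\nu_i^\pm$ define a term of $N(u)$, so
$\prod_i\hat R_i\le N(u)$. There are at most $|Q|^{k(\lambda+1)+2}$ terms in
$N(U)$. Enlarging $C_u$, we conclude that
\begin{equation}
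 N(U)\le C_u\left(N(u)\,\Lambda^{\epsilon'n}\,n^{O(1)}\right)^\lambda .
 \label{den}
\end{equation}

Finally, replace each copy of $g_i$ in $U$ by an arbitrary member of
${\cal G}_i$. This changes $N$ and $N'$ by factors of at most $e^{k\lambda}$.
We have $\Lambda^{2\epsilon'n}\le e^{\epsilon h/2}$. For large $h$,
Eqns.~(\ref{num}) and (\ref{den}) therefore show that all of the resulting
words have $W\ge e^{\lambda(1-\epsilon)h}/C_u$. They have a common length of
at most $\lambda n$. By Eqn.~(\ref{prob}), their total probability is at least
$e^{-\lambda(\mu_-+3\epsilon)h}\prod_i\Pr(v_i)$.

Insert these bounds into Eqn.~(\ref{compare}), and let $\lambda\to\infty$ with
$h$ fixed. Since $\Pr(w>t)$ is monotone in $t$, the upper limit of
$-\ln\Pr(w>t)/\ln t$ is at most $(\mu_-+3\epsilon)/(1-\epsilon)$. Letting
$\epsilon\to0$ completes the proof. \hfill$\square$

\section{Summary}

We have reduced the ground states and lowest excitations of the $\pm J$ model
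on a long torus to a sequence of independent cells, without approximation. For
even $L$ this gives the moments $2^se^{-\tau(s)M}$ of the entropy of
zero-energy domain walls, with a strictly concave spectrum $\tau$. The entropy
is exactly zero in almost all long samples, and is asymptotically log-normal
in the rest. For odd $L$ the entropy grows as $\max(1,1/\mu)\ln M$, which rules
out power-law growth, and its width is given by Eqn.~(\ref{width}).

All of these results are for fixed $L$. The blocks have probability
$e^{-O(L^2)}$, so our proofs do not show that the asymptotic forms have set in
at the sizes which have been simulated. We have not determined which range of
$\mu$ applies to a given width, or whether $\mu$ is finite for $L=3$ and 5.
The dependence of $\tau$ and $\mu$ on $L$ remains open.

\end{document}
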